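\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CAT}{\mathrm{CAT}}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title[Conjugacy problem in 3-manifold groups by convexity]
{Conjugacy problem in groups of oriented 3-manifolds:\\ a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pr\'eaux's theorem that the conjugacy problem
is solvable in the group of every compact oriented geometrizable
3-manifold. The pieces of a torus decomposition are nonpositively
curved. They cannot always be glued by isometries, but they can be glued
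by affine maps, and this suffices to keep lengths convex. As a result
the usual algorithm for $\CAT(0)$ groups applies to the whole group,
with a larger search radius.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Dehn's conjugacy problem (\cite{dehn}), posed for the group of a compact
manifold, asks for an algorithm that recognizes freely homotopic loops.
Such an algorithm exists for surfaces and need not exist from dimension
4 on. In dimension 3, Sela (\cite{sela}) found one for knot groups, and
Pr\'eaux (\cite{preaux}) extended his method to obtain the following
result, of which we give a new proof.

\begin{main}
Let $M$ be a compact, connected, oriented, geometrizable 3-manifold,
possibly with boundary. Then the conjugacy problem in $\pi_1(M)$ is
solvable.
\end{main}

Explicitly, for each such $M$ and each finite generating set of
$\pi_1(M)$, some algorithm decides whether two given words represent
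conjugate elements. A 3-manifold is \emph{geometrizable} if the pieces
of its canonical decomposition along spheres, disks and tori have
complete locally homogeneous metrics on their interiors. By Perelman's
work this hypothesis always holds, but we do not use that fact.

The difficult case is that of a closed manifold which has to be cut
along tori. Pr\'eaux describes conjugate elements in the JSJ graph of
groups and proves that this splitting is acylindrical, apart from some
exceptions which he treats separately. A case analysis then reduces the
question to three decision problems in every piece. These are solved
with the help of biautomatic structures, hyperbolic Dehn surgery, and
word hyperbolic and relatively hyperbolic groups. Martino
(\cite{martino}) has recently given an abstract form of the reduction,
which still requires the local problems and an acylindricity bound.

Other proofs are now available. Hamilton, Wilton and Zalesskii
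(\cite{hwz}) show that $\pi_1(M)$ is conjugacy separable, using the work
of Agol and Wise. Most of these groups are hierarchically hyperbolic
(\cite{hrss}), hence semihyperbolic (\cite{hhp}). When there is a
hyperbolic piece, one can use the nonpositively curved metric
constructed by Leeb (\cite{leeb}). A closed graph manifold may have no
such metric, and then needs a further argument: groups acting on
profinite trees (\cite{wz}), or the estimates for shortest conjugators
of Behrstock and Dru\c{t}u (\cite{bd}), which build on acylindricity.

The proof below uses none of these results. It rests on the geometry of
the individual pieces, on basic properties of $\CAT(0)$ spaces and, like
Pr\'eaux's, on the solvability of the word problem. The idea is as
follows. It is enough to show that two freely homotopic loops are
homotopic through loops of computably bounded length. Give each piece
its own nonpositively curved metric with flat totally geodesic boundary,
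and make the gluing maps affine. The two metrics on a torus then
disagree about lengths, but \emph{they have the same geodesics}. So if
two broken geodesics cross the same sequence of walls in the universal
cover, we can slide one to the other along straight lines, and the
length is a convex function of time (Lemma \ref{convex}). This argument
does not depend on the type of the pieces. Their type matters only for
loops which can be pushed into the tori, where an elementary estimate
suffices (Lemma \ref{lengths}). The family of tori need not be minimal,
and $SOL$ manifolds are included. The algorithm is not efficient: it
yields only a doubly exponential bound on the length of conjugators.

Section 1 contains two reductions. Section 2 builds a space on which
$\pi_1(M)$ acts, Section 3 contains the main argument, and Section 4
deals with closed Seifert fibered spaces. Several ingredients are
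borrowed. The reduction of \S1.1 and the strategy of \S4 are those of
\cite{preaux}. The criterion of \S1.2 is the argument of
\cite[III.$\Gamma$.1.11--12]{bh}, also used in \cite{ik} for manifolds
without conjugate points, and its statement on centralizers follows an
idea of \cite{gs}. The metrics on the pieces are the standard ones (cf.\
\cite{leeb}), and affine gluings are common in the study of graph
manifolds (cf.\ \cite{fls}, \cite{hn}). The part that we believe to be
new is \S3.

\section{\bf Reducing the conjugacy problem}

We first restrict the class of manifolds, and then replace the
algorithmic question by a geometric one. All 3-manifolds are oriented.

\subsection{Reducing to closed irreducible manifolds}

We use the following classical facts.

\begin{thm}\label{classical}
Let $M$ be a closed irreducible 3-manifold.
\begin{itemize}
\item[(i)] If $M$ is Haken, then it is geometrizable.
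\item[(ii)] If $M$ is geometrizable, then either it is Seifert fibered
or it has a \emph{torus decomposition}: a finite, possibly empty, family
of disjoint incompressible tori cutting it into pieces, each of which is
hyperbolic of finite volume or is Seifert fibered with non-empty
incompressible boundary.
\item[(iii)] If $M$ is geometrizable, then the word problem in
$\pi_1(M)$ is solvable.
\end{itemize}
\end{thm}

Statement (i) is Thurston's theorem (\cite{thurston}). For (ii) see
\cite[Theorem 5.3 and \S6]{scott}; a $SOL$ manifold is cut by one torus
into a thickened torus or two twisted $I$-bundles over the Klein bottle.
Statement (iii) is due to Waldhausen for Haken manifolds (\cite{wald})
and follows in general from residual finiteness (\cite{hempelrf}).

\begin{lem}\label{reduction}
It suffices to prove the Main Theorem for closed irreducible manifolds.
\end{lem}

\begin{proof}
Take the prime decomposition of $M$, and cut the summands with boundary
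along compressing disks (cf.\ \cite{hempel}). This writes $\pi_1(M)$ as
a free product of a free group and of groups $\pi_1(N)$, where $N$ is
either a closed irreducible summand of $M$, or is irreducible with
non-empty incompressible boundary and is not a ball. Solvability of the
conjugacy problem passes to free products (\cite[\S IV.1]{ls}). If
$\partial N\neq\emptyset$, the double $2N$ is a closed Haken manifold,
hence is geometrizable. It retracts onto $N$, so two elements of
$\pi_1(N)$ are conjugate if and only if their images in $\pi_1(2N)$ are.
\end{proof}

\subsection{Reducing to a connectedness property}

Let a group $G$ act by isometries on a length space $(X,d)$ with base
point $o$. The action is \emph{geometric} if
$\{g\in G : d(o,go)\leq r\}$ is finite for every $r$ and, for some
integer $R$, every point lies within distance $R$ of the orbit $Go$. For
$u\in G$ and $D\in\N$ put
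\[
X(u,D)=\{x\in X : d(x,ux)<D\}.
\]
We say that the action has \emph{controlled displacement} if there is a
computable function $\Phi:\N\to\N$, with $\Phi(D)\geq D$, such that for
all $u$ and $D$ any two points of $Go\cap X(u,D)$ are joined by a path
in $X(u,\Phi(D))$.

In a $\CAT(0)$ space, the distance between two points which move at
constant speed along geodesics is a convex function of time
(\cite[II.2.2]{bh}). In such a space $X(u,D)$ is therefore convex, and
one can take $\Phi(D)=D$.

\begin{prop}\label{criterion}
Suppose that $G$ has solvable word problem and a geometric action with
controlled displacement. Then $G$ has solvable conjugacy problem.
Moreover, given $u\in G$, one can compute a finite generating set of its
centralizer.
\end{prop}

\begin{proof}
Let $S$ be the finite set $\{s\in G: d(o,so)\leq 2R+1\}$. Given a path
from $o$ to $go$, mark points $o=x_0,\dots,x_m=go$ on it with
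$d(x_{i-1},x_i)\leq1$, and choose $g_i\in G$ with $d(x_i,g_io)\leq R$,
$g_0=1$ and $g_m=g$. Then $g_{i-1}^{-1}g_i\in S$. Using a nearly
shortest path, we see that $S$ generates $G$ and that word length
satisfies
\[
|g|\leq d(o,go)+1,\qquad d(o,go)\leq(2R+1)|g|.
\]

Let $u,v$ be given by words of length at most $n$, and put
$D=(2R+1)n+1$. Let $\Gamma$ be the finite graph whose vertices are the
elements of length at most $\Phi(D)+2R+1$, with an edge labelled
$s\in S$ from $a$ to $b$ whenever $b=s^{-1}as$. A solution to the word
problem allows us to construct $\Gamma$. We claim that $v=g^{-1}ug$ if
and only if $g$ is the product of the labels along some path from $u$ to
$v$ in $\Gamma$.

One implication is clear. Conversely, if $v=g^{-1}ug$, then
$d(go,ugo)=d(o,vo)<D$. So $o$ and $go$ both lie in $X(u,D)$, and they
are joined by a path in $X(u,\Phi(D))$. The elements $g_i$ associated
with this path satisfy
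\[
|g_i^{-1}ug_i|\leq d(g_io,ug_io)+1\leq\Phi(D)+2R+1 .
\]
Hence the $g_i^{-1}ug_i$ are the vertices of a path from $u$ to $v$ in
$\Gamma$, with labels $g_{i-1}^{-1}g_i$. This proves the claim.

Thus $u$ and $v$ are conjugate exactly when they lie in the same
component of $\Gamma$. Taking $v=u$, the centralizer of $u$ is generated
by the elements read along any finite set of loops generating
$\pi_1(\Gamma,u)$.
\end{proof}

\section{\bf The space associated with a torus decomposition}

In this section and the next, $M$ is a closed manifold with a torus
decomposition and $G=\pi_1(M)$. We construct a geometric action of $G$
and describe the stabilizers of the walls.

\subsection{Metrics on the pieces}

Each piece is a compact manifold carrying a nonpositively curved
Riemannian metric with flat totally geodesic boundary, of one of three
types (cf.\ \cite[\S\S2.2--2.3]{leeb}).

\begin{itemize}
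\item \emph{Hyperbolic type.} On each cusp of a hyperbolic piece the
metric is $dt^2+e^{-2t}g_0$, $t\geq0$, with $g_0$ flat. Replace $e^{-t}$
by a smooth positive convex function $f$ which equals $e^{-t}$ near $0$
and is constant for $t\geq1$, and cut the cusp off at $t=2$. The
sectional curvatures lie between $-f''/f$ and $-(f'/f)^2$.
\item \emph{Product type.} A Seifert piece whose base orbifold has
negative Euler characteristic has a metric with universal cover
$F\times\R$, where $F\subset\Hy^2$ is a convex region bounded by
complete geodesics. Deck transformations preserve the product structure.
\item \emph{Flat type.} The other Seifert pieces are thickened tori or
twisted $I$-bundles over the Klein bottle. They have flat metrics with
universal cover $\E^2\times[0,1]$.
\end{itemize}

These metrics are chosen independently of one another. A homeomorphism
between flat tori is isotopic to an affine one, so without changing $M$
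we may assume that \emph{all gluing maps are affine}. Fix an integer
$K\geq1$ such that they are all $K$-bi-Lipschitz.

\subsection{Blocks, walls and rungs}

Cut the universal cover $\widetilde M$ along the preimage of the tori.
The result is a disjoint union of \emph{blocks}, each of which is the
universal cover of a piece. By the Cartan--Hadamard theorem
(\cite[II.4.1 and II.4.14]{bh}), a block $B$ with its own metric $d_B$
is a complete $\CAT(0)$ space, and its boundary components are convex
Euclidean planes. We call these planes \emph{walls}.

The blocks are the vertices of the Bass--Serre tree $T$. An edge of $T$
corresponds to two walls, matched by a $K$-bi-Lipschitz affine map. The
edge and its two walls have the same stabilizer in $G$. It is isomorphic
to $\Z^2$ and acts on each of the two walls as a lattice of
translations.

Let $X$ be the disjoint union of the blocks, together with a segment of
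length 1, called a \emph{rung}, between each pair of matched points.
Give $X$ the induced length metric $d$, and a base point $o$ in some
block. The action of $G$ on $X$ is geometric. Indeed, every point is at
bounded distance from $Go$ because the pieces are compact. The
finiteness condition holds because collapsing the rungs is an
equivariant map $X\to\widetilde M$, which is Lipschitz for the lift of
any Riemannian metric on $M$.

If $x$ and $y$ lie in blocks, a \emph{chain} from $x$ to $y$ is a
sequence
\[
x=x_0,\ y_0,\ x_1,\ y_1,\ \dots,\ x_n,\ y_n=y
\]
in which $x_i,y_i$ lie in a common block $B_i$ and $y_{i-1},x_i$ are the
two ends of a rung. We regard it as a path made of rungs and of
geodesics in the blocks. Its length is
\begin{equation}\label{length}
n+\sum_{i=0}^n d_{B_i}(x_i,y_i),
\end{equation}
and $d(x,y)$ is the infimum of these lengths. The chain is
\emph{direct} if $B_0,\dots,B_n$ is a geodesic in $T$.

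\subsection{Stabilizers of walls}

Let $B=F\times\R$ be a block of product type. Its \emph{fiber group}
$V(B)$ consists of the elements of $G$ which preserve $B$ and act
trivially on $F$. It is infinite cyclic, generated by a regular fiber,
and it preserves every wall of $B$.

\begin{lem}\label{stab}
Let $A$ and $A'$ be the stabilizers of two distinct walls of a block
$B$.
\begin{itemize}
\item[(i)] If $B$ is of hyperbolic type, then $A\cap A'=1$.
\item[(ii)] If $B$ is of product type, then $A\cap A'=V(B)$, and this is
a maximal cyclic subgroup of both $A$ and $A'$.
\item[(iii)] If $B$ is flat, then $A=A'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For the original hyperbolic structure, $A$ and $A'$ are parabolic
groups with distinct fixed points at infinity.

(ii) An element $a\in A$ translates a wall $c\times\R$. So it acts on
$F$ either trivially or as a hyperbolic isometry with axis $c$. In the
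latter case no non-zero power of $a$ preserves another boundary geodesic
of $F$. Hence an element of $A$ with a non-zero power in $A'$ lies in
$V(B)$. The same holds with $A$ and $A'$ exchanged.

(iii) The block has only two walls.
\end{proof}

\section{\bf The connectedness theorem}

We show that the action just constructed has controlled displacement.
The first lemma lets us move inside a block, and the second from one
block to another.

\subsection{Convexity of direct chains}

For $D\in\N$ put $E(D)=DK^D$.

\begin{lem}\label{convex}
Let $B$ be a block and let $u\in G$.
\begin{itemize}
\item[(i)] If $x\in B\cap X(u,D)$, there is a direct chain from $x$ to
$ux$ of length less than $E(D)$.
\item[(ii)] If $x,x'\in B\cap X(u,D)$, the geodesic of $B$ from $x$ to
$x'$ lies in $X(u,E(D))$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take a chain from $x$ to $ux$ of length less than $D$. It has fewer
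than $D$ rungs. If it is not direct, then $B_{i-1}=B_{i+1}$ for some
$i$. The rungs by which it enters and leaves $B_i$ then join the same
two walls, so that
\[
d_{B_{i-1}}(y_{i-1},x_{i+1})\leq K\,d_{B_i}(x_i,y_i).
\]
Deleting the four points $y_{i-1},x_i,y_i,x_{i+1}$ removes two rungs and
multiplies the length by at most $K$. After fewer than $D$ such steps
the chain is direct.

(ii) By (i), choose direct chains $(x_i,y_i)$ from $x$ to $ux$ and
$(x_i',y_i')$ from $x'$ to $ux'$, both of length less than $E(D)$. Both
follow the geodesic $B=B_0,\dots,B_n=uB$ of $T$, so they cross the same
walls. For $t\in[0,1]$, let $x_i(t)$ move at constant speed along the
geodesic of $B_i$ from $x_i$ to $x_i'$, and define $y_i(t)$ in the same
way.

Since walls are convex, $y_{i-1}(t)$ and $x_i(t)$ move along straight
segments in two matched walls. They are matched for $t=0$ and $t=1$, and
the matching is affine, so they are matched for all $t$. Also
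$y_n(t)=ux_0(t)$, because $u$ is an isometry from $B$ to $uB$. For each
$t$ we thus have a chain from $x_0(t)$ to $ux_0(t)$. Each term
$d_{B_i}(x_i(t),y_i(t))$ of its length \eqref{length} is convex in $t$,
as $B_i$ is $\CAT(0)$. The length is less than $E(D)$ for $t=0$ and
$t=1$, hence for all $t$.
\end{proof}

\subsection{Translation lengths along a fixed segment}

Suppose that $u\in G$ preserves a wall $W$ of a block $B$. The nearest
point projection $B\to W$ commutes with $u$ and does not increase
distances (\cite[II.2.4]{bh}). Therefore $u$ translates $W$ by exactly
\[
\ell_B(u)=\min_{x\in B}d_B(x,ux),
\]
a number which does not depend on the invariant wall $W$. In particular,
\begin{equation}\label{step}
\ell_{B'}(u)\leq K\,\ell_B(u)\qquad\text{if $u$ fixes the edge $[B,B']$ of $T$.}
\end{equation}
The next lemma says that these factors $K$ do not accumulate.

\begin{lem}\label{lengths}
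There is an integer $L\geq1$ such that, whenever $u\neq1$ fixes every
vertex of a geodesic $B_0,\dots,B_k$ of $T$ with $k\geq1$,
\[
\ell_{B_i}(u)\leq L\max\{\ell_{B_0}(u),\ell_{B_k}(u)\}\qquad(0\leq i\leq k).
\]
\end{lem}

\begin{proof}
Write $\ell_i=\ell_{B_i}(u)$ and $m=\max\{\ell_0,\ell_k\}$. Let
$A_i\cong\Z^2$ be the stabilizer of the edge $[B_{i-1},B_i]$. It
contains $u$.

\smallskip
\noindent{\bf First case: some piece is not flat.} Each $A_i$ has a
unique maximal cyclic subgroup containing $u$. Apply Lemma \ref{stab} to
$B_1,\dots,B_{k-1}$. It shows that none of these blocks is of hyperbolic
type, that the $k$ cyclic subgroups are all equal, say to
$\langle w\rangle$, and that $\langle w\rangle=V(B_j)$ whenever $0<j<k$
and $B_j$ is of product type.

There are finitely many pieces. So the translation lengths of the
generators of the fiber groups are bounded above, and those of the
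non-trivial elements of the wall stabilizers are bounded away from zero.
Hence $\ell_{B_j}(w)\leq C\ell_{B_0}(w)$ for $j$ as above, with $C\geq1$
depending only on the metrics on the pieces. As $u$ is a power of $w$,
we get $\ell_j\leq C\ell_0$. Thus $\ell_j\leq Cm$ whenever $B_j$ is not
flat or is an end of the geodesic.

Every vertex of $T$ is within distance $r$ of a non-flat one, where $r$
is the number of pieces, and flat vertices have valence 2. So every
$B_i$ is within distance $r$ of some $B_j$ which is not flat or is an
end of the geodesic. By \eqref{step}, $\ell_i\leq K^rCm$.

\smallskip
\noindent{\bf Second case: all pieces are flat.} Then $T$ is a line, and
by Lemma \ref{stab} all its edges have the same stabilizer $A$. Since
$T/G$ is finite, some $\tau\in G$ acts on $T$ as a non-trivial
translation. Let $\varphi$ be the automorphism $a\mapsto\tau^{-1}a\tau$
of $A\cong\Z^2$, and let $\|\cdot\|$ be the sup norm on $A\otimes\C$ in
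a Jordan basis for $\varphi$. Each coordinate of $\varphi^j(u)$ has the
form $\alpha\lambda^j$ if $\varphi$ is diagonalizable, and
$(\pm1)^j(\alpha+j\beta)$ otherwise. So $\|\varphi^j(u)\|$ is a convex
function of $j\in\Z$.

Let $J\subset T$ be a half-open fundamental segment for $\tau$. There is
$C\geq1$ such that $C^{-1}\|a\|\leq\ell_B(a)\leq C\|a\|$ for all
$a\in A$ and all vertices $B$ of $J$. Define $j(i)$ by
$B_i\in\tau^{j(i)}J$. Conjugating by $\tau^{j(i)}$ shows that $\ell_i$
is within a factor $C$ of $\|\varphi^{j(i)}(u)\|$. Since $j(i)$ lies
between $j(0)$ and $j(k)$, convexity gives $\ell_i\leq C^2m$.
\end{proof}

\subsection{Joining two points of small displacement}

\begin{thm}\label{connected}
The action of $G$ on $X$ has controlled displacement, with
$\Phi(D)=LDK^D+1$.
\end{thm}

\begin{proof}
Let $x,y\in X(u,D)$ lie in blocks, and write $E=E(D)$. We must join $x$
to $y$ in $X(u,LE+1)$. We may assume that $u\neq1$.

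Choose a chain $\gamma$ from $x$ to $ux$ of length less than $D$. From a
point $z$ of $\gamma$ one reaches $uz$ by following $\gamma$ and then
$u\gamma$, along a path of the same length as $\gamma$. So
$\Lambda_x=\bigcup_{j\in\Z}u^j\gamma$ is a path-connected $u$-invariant
subset of $X(u,D)$. The blocks which it meets span a $u$-invariant
subtree $T_x$ of $T$. Define $\Lambda_y$ and $T_y$ in the same way, and
let $B_0,\dots,B_k$ be a shortest path in $T$ from $T_x$ to $T_y$. After
moving $x$ in $\Lambda_x$ and $y$ in $\Lambda_y$, we may assume that
$x\in B_0$ and $y\in B_k$.

If $k=0$, Lemma \ref{convex}(ii) gives the required path.

If $k\geq1$, the two subtrees are disjoint. The shortest path between
them is then unique, so $u$ fixes each $B_i$. A direct chain from $x$ to
$ux$ now has no rung, so $d_{B_0}(x,ux)<E$ by Lemma \ref{convex}(i).
Likewise $d_{B_k}(y,uy)<E$. By Lemma \ref{lengths}, $\ell_{B_i}(u)<LE$
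for all $i$. Take any direct chain $(x_i,y_i)$ from $x$ to $y$. Apart
from $x$ and $y$, the points $x_i,y_i$ lie on $u$-invariant walls. So
the convex function $z\mapsto d_{B_i}(z,uz)$ is less than $LE$ at $x_i$
and $y_i$, and hence on the geodesic between them. Every point of a rung
is within distance $1/2$ of one of its ends, so the whole chain lies in
$X(u,LE+1)$.
\end{proof}

\section{\bf The remaining case: Seifert fibered spaces}

For a closed Seifert fibered space we apply Proposition \ref{criterion}
to the group of the base orbifold, and then take care of the fiber.

\begin{prop}\label{seifert}
The group $G$ of a closed irreducible Seifert fibered space has solvable
conjugacy problem.
\end{prop}

\begin{proof}
We may assume that $G$ is infinite. Then a regular fiber $h$ generates
an infinite cyclic normal subgroup, and $Q=G/\langle h\rangle$ is the
fundamental group of a closed 2-orbifold (\cite[\S2 and Lemma
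3.2]{scott}). So $Q$ is virtually a surface group or is finite, has
solvable word problem, and acts geometrically on $\Hy^2$, on $\E^2$ or
on a point. These spaces are $\CAT(0)$, so Proposition \ref{criterion}
applies to $Q$.

Let $u,v\in G$. If their images are not conjugate in $Q$, then $u$ and
$v$ are not conjugate. Otherwise find a conjugator in $Q$ and conjugate
$v$ by a lift of it, so that $v=uh^n$. The integer $n$ is found by
search, using the word problem in $G$. Any element conjugating $u$ to
$v$ now lies in the preimage $P$ of the centralizer of the image of $u$.
By Proposition \ref{criterion} we can compute a finite generating set of
$P$.

For each generator $p$, find $c\in\Z$ and $\varepsilon=\pm1$ with
$p^{-1}up=uh^c$ and $p^{-1}hp=h^\varepsilon$. Then
$p^{-1}(uh^j)p=uh^{c+\varepsilon j}$. Thus $P$ acts by conjugation on
the coset $u\langle h\rangle\cong\Z$, and its generators act as known
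translations $j\mapsto j+a_i$ and reflections $j\mapsto b_k-j$. Let $q$
be the greatest common divisor of the $a_i$ and the $b_k-b_1$, with
$q=0$ if they all vanish. The orbit of $0$ is $q\Z$ if there is no
reflection, and $q\Z\cup(b_1+q\Z)$ otherwise. The elements $u$ and $v$
are conjugate if and only if $n$ lies in this orbit, which can be
decided.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{reduction} we may assume that $M$ is closed and
irreducible. If $M$ is Seifert fibered, apply Proposition \ref{seifert}.
Otherwise, by Theorem \ref{classical}, $M$ has a torus decomposition and
$\pi_1(M)$ has solvable word problem. Theorem \ref{connected} and
Proposition \ref{criterion} then solve the conjugacy problem in
$\pi_1(M)$.
\end{proof}

\end{document}
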